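\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ry}{\tilde r}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\mH}{\mu_{\mathrm{Haar}}}
\newcommand{\mg}{\mu_{\mathrm g}}

\begin{document}

\title{Sharp error terms for the moments of the refined random matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin reweighted Haar measure on $U(N)$ using the first $k$ logarithmic coefficients of a random Euler product over $\mathbb F_q[T]$. He conjectured that, for $k=\lfloor N^\beta\rfloor$, the moments of the characteristic polynomial then agree with the CFKRS prediction up to $O(N^{-A})$ for every $A$. We prove this for all $q>2$, with an error term $O(N^C(q^{-k/2}+q^{-N}))$ that is uniform in $k$. We also construct the limiting measure with $k=\infty$, for which the error is $O(N^Cq^{-N})$. Both exponential rates are best possible.
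\end{abstract}

\maketitle

\section{Introduction}

We first recall two random power series and the measure, introduced by Sawin \cite{Sawin}, that interpolates between them. Fix a prime power $q>2$. Let $\xi(\mathfrak p)$ be independent uniform points of the unit circle, indexed by the monic primes of $\mathbb F_q[T]$, and let $M\in U(N)$. Put
\[ L_\xi(s)=\prod_{\mathfrak p}\bigl(1-\xi(\mathfrak p)|\mathfrak p|^{-s}\bigr)^{-1},\qquad L_M(s)=\det(I-q^{1/2-s}M).\]
With $z=q^{1/2-s}$, write the logarithm of either series as $\sum_{n\ge1}b_nz^n/\sqrt n$, so that
\[ b_n(\xi)=\sqrt{\frac n{q^n}}\sum_{jd=n}\frac1j\sum_{\deg\mathfrak p=d}\xi(\mathfrak p)^j,\qquad b_n(M)=-\frac{\tr M^n}{\sqrt n}.\]
Let $\mg$ denote the law of independent standard complex Gaussians. Let $W_k$ be the density of $(b_n(\xi))_{n\le k}$ with respect to $\mg$, and abbreviate $W_k(b_1(M),\dots,b_k(M))$ to $W_k(M)$. We define $\mu_{\mathrm{ch},k}$ as the law of $L_M$ when $M$ has distribution proportional to $W_k(M)\mH$. For $k=\lfloor N^\beta\rfloor$ with $\frac14<\beta<\frac12$, this is the \emph{chimera} of \cite{Sawin}.

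If $2k<N$, the first $k$ traces have a joint density, so the choice of a version of $W_k$ does not matter. For larger $k$ we use the version that is continuous in all but the first few variables (see \S\ref{ss-large}). In \cite[\S1.3]{Sawin} it is suggested that the limit $k\to\infty$ should give a more canonical model, and its existence is left open.

\begin{proposition}\label{limit}
For $N$ large in terms of $q$, the functions $W_k(M)$ converge as $k\to\infty$, almost everywhere and in $L^1(\mH)$, to a function $W_\infty(M)$ with positive integral.
\end{proposition}

We define $\mu_{\mathrm{ch},\infty}$ using this limit.

\subsection{Moments}
Let $r,\ry\ge0$ be integers and $\ell=r+\ry$. Let $s_1,\dots,s_\ell$ have real part $\frac12$, and put $z_j=q^{1/2-s_j}$. Write $z_S=\prod_{j\in S}z_j$ and $S_0=\{r+1,\dots,\ell\}$. We compare
\[ \M_{N,k}=\int\prod_{j\le r}L(s_j)\prod_{j>r}\overline{L(s_j)}\,\mu_{\mathrm{ch},k}\]
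with the prediction of \cite{CFKRS,AK},
\begin{equation}\label{MT}
\MT_N=\sum_{\substack{S\subseteq\{1,\dots,\ell\}\\|S|=\ry}}\Bigl(\frac{z_S}{z_{S_0}}\Bigr)^N\sum_{\substack{f_1,\dots,f_\ell\text{ monic}\\ \prod_{j\in S}f_j=\prod_{j\notin S}f_j}}\ \prod_{j\in S}|f_j|^{s_j-1}\prod_{j\notin S}|f_j|^{-s_j}.
\end{equation}
The inner sums are defined by meromorphic continuation. Throughout, implicit constants may depend on $q,r,\ry$ but not on $N$, $k$ or the $s_j$, and $N$ is large in terms of $q,r,\ry$.

\begin{theorem}\label{main}
There is a constant $C=C(r,\ry)$ such that for all $q>2$ and $2\le k\le\infty$,
\[ \M_{N,k}=\MT_N+O\bigl(N^C(q^{-k/2}+q^{-N})\bigr).\]
\end{theorem}

Taking $k=\lfloor N^\beta\rfloor$ proves \cite[Conjecture 1.6]{Sawin}, which asks for an error $O(N^{-A})$ for every $A$. The next two theorems show that neither exponential rate can be improved. The first also gives the exact order of the error for the original chimera.

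\begin{theorem}\label{sharp-k}
For $2\le k\le N/2$ we have $\M_{N,k}=\MT_N+O(N^{r\ry}k^{-1}q^{-k/2})$. If $r,\ry\ge1$, all $s_j=\frac12$, and $k\to\infty$ with $k=o(N)$, then $\MT_N\asymp N^{r\ry}$ and
\[ \frac{\M_{N,k}}{\MT_N}=1-(1+o(1))\,\frac{r\ry(r+\ry-1)}4\sum_{d>k/2}\frac1{dq^d}.\]
\end{theorem}

\begin{theorem}\label{sharp-N}
If $r\ge4$ and $\ry\ge2$, there are fixed $s_1,\dots,s_\ell$ with real part $\frac12$ such that
\[\limsup_{N\to\infty}q^N|\M_{N,\infty}-\MT_N|>0.\]
\end{theorem}

Thus $\mu_{\mathrm{ch},\infty}$ is a probability measure with no auxiliary parameter whose moments match the CFKRS prediction more closely than the square-root error $q^{-(1/2-\epsilon)N}$ conjectured for the family of $L$-functions it models. Our results concern the model only, and we prove nothing about that family.

\subsection{Prior work}
The Haar model of Keating and Snaith \cite{KS} predicts the leading term of a moment up to an arithmetic factor. The hybrid model of Gonek, Hughes and Keating \cite{GHK}, adapted to function fields in \cite{BF}, supplies that factor but not the lower-order terms. The closest result to ours, and the best we know of, is \cite[Theorem 1.5]{Sawin}. For $q>11$ and $k=\lfloor N^\beta\rfloor$, it gives the error $O(N^{\ell^2/2-\beta(q-2)/4})$. This is smaller than the main term only when $q$ is large in terms of $r$ and $\ry$.

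Several of our tools come from earlier work. We follow \cite{Sawin} in factoring a complex Laplace transform of the Euler product and approximating its density by Hermite polynomials. Our treatment of traces follows Johansson and Lambert \cite{JL}, who combine the Borodin--Okounkov formula at low frequencies with Johansson's contour deformation \cite{J} at high frequencies. Basor and Conrey \cite{BC} obtained the sum over subsets $S$, for Haar measure, from the Fredholm expansion in that formula.

\subsection{Proof sketch}
The argument of \cite{Sawin} bounds the high-degree part of $W_k$ in $L^2$. This saves only a power of $N$, because $W_k$ has limited smoothness in its first few variables. We avoid approximating $W_k$ in those variables. Instead we condition on the primes of degree at most $m\approx10\log_qN$, and prove a pointwise local limit theorem for the first $m$ traces with the characteristic polynomials inserted (\S\ref{s-rm}). The density contributed by the remaining primes is a polynomial up to a superexponentially small error (\S\ref{s-ep}).

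Together these express the moment as a finite sum of contour integrals of an Euler product, with error $O(q^{-2N})$ (\S\ref{s-ch}). The residues near the unit circle give $\MT_N$. In \S\ref{s-mom} we continue the Euler product far enough to find the next poles, which lie on the circle of radius $1/q$.

\section{Random Euler products}\label{s-ep}

We write $u\cdot x=\sum u_nx_n$, without conjugation, and put
\[\chi_{u,v}(x)=\exp(u\cdot x+v\cdot\bar x-u\cdot v),\]
where all three sums run over the indices of $x$. Gaussian integration gives
\begin{equation}\label{gauss}
\chi_{u,v}(x)=\int e^{u\cdot(x+\ii\zeta)+v\cdot(\bar x+\ii\bar\zeta)}\mg(d\zeta).
\end{equation}
For a compactly supported complex measure $\nu$, let $\hat\nu(u,v)=\int\chi_{u,v}\,\nu$. Fourier inversion for the measure $e^{2\re\bar x\cdot y}\nu(dy)$ gives
\begin{equation}\label{inv}
\frac{d\nu}{d\mg}(x)=\int\hat\nu(\bar x+\ii\bar\zeta,x+\ii\zeta)\,\mg(d\zeta)
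\end{equation}
whenever the integral converges absolutely, and in that case $\nu$ has a continuous density.

Let $E_d$ be the number of primes of degree $d$. We use $\sum_{d\mid n}dE_d=q^n$ and its consequence $dE_d=q^d-1_{2\mid d}\,q^{d/2}+O(q^{d/3})$. As $q>2$, we have $E_d\ge3$ for all $d$ and $E_d\ge5$ for $d\ge3$.

\subsection{The small primes}

\begin{lemma}\label{crude}
For $t\ge0$ we have $\mathbb P(|b_n(\xi)|>t+2)\le4e^{-t^2/4}$. The function $W_2$ is compactly supported and square integrable, and for $m\ge2$, almost everywhere,
\[W_m(x)\le W_2(x_1,x_2)\prod_{n=3}^mO\bigl(q^ne^{4|x_n|}\bigr).\]
\end{lemma}

\begin{proof}
Conditionally on the primes of degree less than $n$, we have $b_n(\xi)=\sqrt{n/q^n}\,\Sigma+c$, where $|c|\le2$ and $\Sigma$ is a sum of $E_n\le q^n/n$ independent uniform points of the circle. Hoeffding's inequality gives the first claim.

The Fourier transform of $\Sigma$ is the power $J_0^{E_n}$ of the Bessel function, and $J_0(t)\ll t^{-1/2}$. So $\Sigma$ has a density in $L^2$, which gives the second claim by Minkowski's inequality. Likewise a sum of five points has bounded density.

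For $n\ge3$, split off five summands and apply $\E e^{t\cos\theta}\le e^{t^2/4}$ to the others. The density of $\Sigma$ at $y$, which vanishes for $|y|>E_n$, is then
\[\ll\exp(-\max(|y|-5,0)^2/E_n)\ll\exp(-|y|^2/E_n).\]
Hence the conditional density of $b_n(\xi)$ at $x_n$ is $\ll q^ne^{-|x_n-c|^2}\le q^ne^{4|x_n|-|x_n|^2}$.
\end{proof}

\subsection{The large primes}\label{ss-large}
Let $m_0$ be a sufficiently large constant depending on $q$, and let $m_0\le m<k<\infty$. Write $b_n(\xi)=X_n+Y_n$, where $X_n$ is the contribution of the primes of degree at most $m$. Then $X$ and $Y$ are independent, $Y_n=0$ for $n\le m$, and
\begin{equation}\label{Xn}
|X_n|\le2\min(1,q^{m-n/2})\qquad(n>m).
\end{equation}
The subscript ${>}m$ will refer to the indices $m<n\le k$. By independence,
\[B(u,v)=B_{m,k}(u,v):=\E\,\chi_{u,v}(Y_{>m})=\prod_{m<d\le k}\phi_d^{E_d}e^{-u_dv_d},\]
where
\begin{equation}\label{phi}
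\phi_d=\int_0^{2\pi}\exp\Bigl(\sum_{jd\le k}\frac1j\sqrt{\frac{jd}{q^{jd}}}\,(u_{jd}e^{\ii j\theta}+v_{jd}e^{-\ii j\theta})\Bigr)\frac{d\theta}{2\pi}.
\end{equation}

\begin{lemma}\label{small}
If $|u_n|,|v_n|\le q^{n/5}$ for $m<n\le k$, then $B_{m,k}(u,v)=1+O(q^{-m/10})$.
\end{lemma}

\begin{proof}
The term $j=1$ in \eqref{phi} is $O(\sqrt d\,q^{-3d/10})$, and the others sum to $O(\sqrt d\,q^{-3d/5})$. Expanding to third order and integrating gives $\log\phi_d=dq^{-d}u_dv_d+O(d^2q^{-6d/5})$. So $E_d\log\phi_d-u_dv_d\ll q^{-d/10}$.
\end{proof}

\begin{lemma}\label{envelope}
There are functions $\Theta_n\ge1$ on $\mathbb C$, for $n>m_0$, with
\[\int\Theta_n\,\mg=1+O(q^{-n/7}),\qquad\int_{|\zeta|>q^{n/8}}\Theta_n\,\mg\ll e^{-q^{n/4}/2},\]
such that for all $m,k,\zeta$, and all $y$ with $|y_n|\le q^{n/8}$,
\[|B_{m,k}(\bar y+\ii\bar\zeta,y+\ii\zeta)|\ll\prod_{m<n\le k}\Theta_n(\zeta_n).\]
\end{lemma}

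\begin{proof}
Put $x_n=\sqrt{n/q^n}\,|\zeta_n|$ and $\delta_d=q^{-d/7}$. Call $n\le k$ \emph{large} if $|\zeta_n|>q^{n/3}$. The exponent in \eqref{phi} is $g_d+\ii\omega_d$ with $g_d,\omega_d$ real. Here $\|g_d\|_{C^1}\ll\delta_d$, and the $j$th harmonic of $\omega_d$ has amplitude $2x_{jd}/j$. Let $\nu_d$ be the probability measure proportional to $e^{g_d}d\theta$, and let $I_d=|\int e^{\ii\omega_d}\nu_d|$. Then
\[|B(\bar y+\ii\bar\zeta,y+\ii\zeta)|=B(\bar y,y)\,e^{|\zeta|^2}\prod_dI_d^{E_d},\]
and $B(\bar y,y)\ll1$ by Lemma \ref{small}.

Van der Corput's lemma bounds the integral of $e^{2\ii x\cos\theta}$ over any subinterval of a period by $O((1+x)^{-1/2})$. Integration by parts therefore gives
\begin{equation}\label{vdc}
I_d\ll(1+x_d)^{-1/2}\Bigl(1+\sideset{}{^*}\sum_n x_n\Bigr),
\end{equation}
where the star restricts $n$ to the large proper multiples of $d$.

Suppose first that $d$ has no such multiple. Then $\omega_d=2x_d\cos(\theta-\theta_d)+O(\delta_d)$ for some $\theta_d$, so $I_d=|J_0(2x_d)|+O(\delta_d)$. When $x_d$ is small, Parseval's identity also gives
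\[1-I_d^2=\iint\bigl(1-\cos(\omega_d(\theta)-\omega_d(\theta'))\bigr)\nu_d(d\theta)\nu_d(d\theta')\ge\bigl(1-O(\delta_d+x_d^2)\bigr)2x_d^2.\]
Use this inequality for small $x_d$, the bound $|J_0|<1$ on a compact intermediate range, and \eqref{vdc} beyond that range. For suitable constants $C_1$ and $0<c\le\frac18$ we obtain $I_d\le\iota_d$, where
\[\iota_d=\begin{cases}e^{-(1-C_1\delta_d)x_d^2}&\text{if $d$ is not large},\\(1+x_d^2)^{-2c}&\text{if $d$ is large}.\end{cases}\]
Since $\iota_d\gg(1+x_d)^{-1/2}$, it follows from \eqref{vdc} that $I_d\le\iota_d\prod^*_nC_2(1+x_n^2)$ for every $d$.

In $\prod_dI_d^{E_d}$, a large $n$ thus acquires at most $\sum_{d\le n/2}E_d\le2q^{n/2}$ factors $C_2(1+x_n^2)$. Their product is at most $(1+x_n^2)^{cE_n}$, because $E_n\log(1+x_n^2)\gg q^{2n/3}$. So we may take
\[\Theta_n(\zeta)=\begin{cases}e^{C_3\delta_n|\zeta|^2}&\text{if }|\zeta|\le q^{n/3},\\ e^{|\zeta|^2}(1+nq^{-n}|\zeta|^2)^{-cE_n}&\text{otherwise}.\end{cases}\]
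The second range contributes $O((1+nq^{-n/3})^{1-cE_n})=O(e^{-q^{n/2}})$ to $\int\Theta_n\mg$. The stated properties follow.
\end{proof}

By \eqref{inv}, $Y_{>m}$ has a continuous density $W_{m,k}$ with respect to $\mg$. Conditioning on $X$ gives
\begin{equation}\label{cond}
W_k(x)=W_m(x_{\le m})\,\E\bigl[W_{m,k}(x_{>m}-X_{>m})\,\chi_{\bar X,X}(x_{>m})\bigm|X_{\le m}=x_{\le m}\bigr].
\end{equation}
The right side is continuous in $x_{>m}$. We take the case $m=m_0$ as our version of $W_k$. Continuity determines this version outside a null set of values of $x_{\le m_0}$. It also shows that for each $m\ge m_0$, \eqref{cond} holds for almost all $x_{\le m}$ and all $x_{>m}$.

\subsection{Polynomial approximation}
Put $\rho=q^{1/100}$ and $\|w\|=\sum_n|w_n|\rho^n$.

\begin{proposition}\label{poly}
Let $m=\lceil10\log_qN\rceil<k<\infty$, and let $y$ satisfy $|y_n|\le2N$ for all $n>m$. Then $W_{m,k}(y)\ll1$, and $W_{m,k}(y)$ converges as $k\to\infty$. Moreover there is a polynomial $B^*(u,v)$, independent of $y$, such that:
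\begin{enumerate}
\item $B^*=B+O(e^{-N^{1.09}})$ when $|u_n|,|v_n|\le q^{n/7}$;
\item $|B^*(\partial_w,\partial_{w'})F(0,0)|\ll\sup_{\|w\|,\|w'\|\le1}|F(w,w')|$ for every entire function $F$;
\item $W_{m,k}(y)=B^*(\partial_w,\partial_{w'})\chi_{w',w}(y)\big|_{w=w'=0}+O(e^{-N^{1.09}})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|y_n|\le q^{n/8}$. In the integral \eqref{inv} for $W_{m,k}(y)$, regard $\zeta$ as an infinite Gaussian sequence. By Lemma \ref{envelope} the integrand is dominated by a multiple of $\prod_{n>m}\Theta_n(\zeta_n)$, whose integral is $O(1)$.

Almost surely $\zeta_n=O(n)$. Then each $\phi_d$ converges as $k\to\infty$. By Lemma \ref{small}, once $m'$ is large the factors with $d>m'$ contribute $1+O(q^{-m'/10})$, uniformly in $k$. So the integrand converges, and the first two claims follow by dominated convergence.

Give $u_n$ and $v_n$ degree $n$, and write $B=\sum_\mu c_\mu\mu$ as a sum over monomials. By Lemma \ref{small} and Cauchy's estimates, $c_\mu\ll q^{-\deg\mu/5}$. Hence
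\begin{equation}\label{coeff}
\sum_\mu|c_\mu|q^{\deg\mu/6}\ll\prod_{n\ge1}(1-q^{-n/30})^{-2}\ll1.
\end{equation}
Let $B^*$ consist of the terms of degree at most $D=N^{1.1}$. Then (1) follows from \eqref{coeff}.

For (2), use Cauchy's estimates on the polydisc with radii $q^{-n/50}$, on which $\|w\|,\|w'\|\le1$. A monomial $\mu$ of $B^*$ has at most $\deg\mu/m$ factors, and $D\le q^{0.11m}$. So the factorials of its exponents have product at most $q^{0.11\deg\mu}$. As $0.11+0.02<\frac16$, we conclude by \eqref{coeff}.

By \eqref{gauss} and \eqref{inv}, the error in (3) is $\int(B-B^*)(\bar y+\ii\bar\zeta,y+\ii\zeta)\mg(d\zeta)$. On the set where $|\zeta_n|\le q^{n/8}$ for all $n>m$, we apply (1). The complement has measure $O(e^{-N^2})$, and $B$ contributes $O(e^{-N^2})$ there by Lemma \ref{envelope}. Finally, \eqref{coeff} gives
\[|B^*(\bar y+\ii\bar\zeta,y+\ii\zeta)|\ll\exp\Bigl(D\sum_{n>m}q^{-n/6}|\zeta_n|\Bigr).\]
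This is bounded in $L^2(\mg)$, since $Dq^{-m/6}\le1$. So the contribution of $B^*$ on the complement is acceptable by Cauchy--Schwarz.
\end{proof}

\section{Random matrices}\label{s-rm}

For nonzero $z_1,\dots,z_\ell$, put
\[\Phi_z(M)=\prod_{j\le r}\det(I-z_jM)\prod_{j>r}\det(I-z_j^{-1}M^{-1}).\]
When all $|z_j|=1$, this is the integrand of $\M_{N,k}$. Until \S\ref{ss-final} we work instead on the torus $\mathbb T_N$ defined by $|z_j|=e^{-j/N}$ for $j\le r$ and $|z_j|=e^{j/N}$ for $j>r$.

\subsection{Low frequencies}
The Borodin--Okounkov formula \cite{GC,BO}, in the form of \cite{BW}, is as follows. Let $\phi_\pm(t)=\exp\sum_{n\ge1}a_{\pm n}t^{\pm n}$, with $a_n$ decaying exponentially. Then
\begin{equation}\label{BO}
\int\det(\phi_+\phi_-)(M)\,\mH=\exp\Bigl(\sum_{n\ge1}na_na_{-n}\Bigr)\det(I-HH').
\end{equation}
Here $H$ and $H'$ are the Hankel matrices of Fourier coefficients $(\phi_-/\phi_+)_{N+i+j+1}$ and $(\phi_+/\phi_-)_{-N-i-j-1}$, for $i,j\ge0$. We also use Szeg\H o's inequality \cite[\S2.2]{JL}: for a real trigonometric polynomial $g$, with $\tr g$ denoting its sum over the eigenangles of $M$,
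\begin{equation}\label{szego}
\int e^{\tr g}\,\mH\le\exp\Bigl(N\hat g_0+\sum_{n\ge1}n|\hat g_n|^2\Bigr).
\end{equation}

A \emph{signed alphabet} $U$ is a finite list of nonzero complex numbers, called letters, each carrying a sign. We write $U_n$ for the signed sum of their $n$th powers. We identify a pair of signed alphabets $(U,V)$ with the sequences $u_n=U_n/\sqrt n$ and $v_n=V_n/\sqrt n$. Put
\[Z_S=\prod_{i\notin S,\,j\in S}(1-z_i/z_j)^{-1},\qquad f(\sigma)=\frac{\prod_{j>r}(1-\sigma/z_j)}{\prod_{j\le r}(1-z_j/\sigma)},\qquad P=\ell+300.\]
For a function $\B(u,v)$, define
\begin{equation}\label{Lambda}
\Lambda[\B]=Z_{S_0}\sum_{p=0}^P\frac{(-1)^p}{p!^2}\oint\det\Bigl(\frac1{1-\sigma_i\tau_j}\Bigr)_{i,j\le p}^2\B(u,v)\prod_{i=1}^p\frac{(\sigma_i\tau_i)^Nf(\sigma_i)}{f(1/\tau_i)}\frac{d\sigma_i\,d\tau_i}{(2\pi\ii)^2},
\end{equation}
where the contours are $|\sigma_i|=|\tau_i|=e^{-1/(2N)}$ and
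\[U=\{z_j\}_{j\le r}+\{\tau_i^{-1}\}_{i\le p}-\{\sigma_i\}_{i\le p},\qquad V=\{z_j^{-1}\}_{j>r}+\{\sigma_i^{-1}\}_{i\le p}-\{\tau_i\}_{i\le p}.\]
Thus $\Lambda$ is integration against a complex measure of total variation $N^{O(1)}$, with exponent depending only on $r,\ry$. On its support $u_n,v_n\ll e^{O(n/N)}$.

\begin{lemma}\label{low}
If $w,w'$ are finitely supported and $\|w\|,\|w'\|\le N^{0.9}$, then
\[\int\Phi_z(M)\chi_{w',w}(b(M))\,\mH=\Lambda[e^{u\cdot w+v\cdot w'}]+O(q^{-3N}).\]
\end{lemma}

\begin{proof}
Let $u^0,v^0$ be the sequences in the term $p=0$ of \eqref{Lambda}. Apply \eqref{BO} with $a_n=-(u^0_n+w'_n)/\sqrt n$ and $a_{-n}=-(v^0_n+w_n)/\sqrt n$. Our integral becomes $Z_{S_0}e^{u^0\cdot w+v^0\cdot w'}\det(I-HH')$, where
\begin{align*}
H_{ij}&=\oint\sigma^{N+i+j}f(\sigma)\exp\Bigl(\sum_n\frac{w'_n\sigma^{-n}-w_n\sigma^n}{\sqrt n}\Bigr)\frac{d\sigma}{2\pi\ii},\\
H'_{ij}&=\oint\frac{\tau^{N+i+j}}{f(1/\tau)}\exp\Bigl(\sum_n\frac{w_n\tau^{-n}-w'_n\tau^n}{\sqrt n}\Bigr)\frac{d\tau}{2\pi\ii}.
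\end{align*}
Expand $\det(I-HH')=\sum_p(-1)^p\tr\wedge^p(HH')$. The inner product of the vectors $(\sigma^i)_{i\ge0}$ and $(\tau^i)_{i\ge0}$ is $1/(1-\sigma\tau)$. So by Cauchy--Binet, the terms with $p\le P$ give exactly $\Lambda[e^{u\cdot w+v\cdot w'}]$.

The prefactor and the Hilbert--Schmidt norms of $H,H'$ are $e^{O(N^{0.9})}$. Moving the contour to $|\sigma|=1/\rho$ writes $H$ as a matrix of rank at most $r$ plus one of Hilbert--Schmidt norm at most $\rho^{-N}e^{O(N^{0.9})}$. So the singular values of $HH'$ after the first $r$ have sum at most $\rho^{-N}e^{O(N^{0.9})}$. Now $|\tr\wedge^p(HH')|$ is at most the $p$th elementary symmetric function of the singular values. Hence the terms with $p>P$ contribute at most $\rho^{-301N}e^{O(N^{0.9})}\ll q^{-3N}$.
\end{proof}

\subsection{High frequencies}

\begin{lemma}\label{high}
Let $h$ be a trigonometric polynomial with $\hat h_0=0$ and $\sum_n|\hat h_n|\rho^{|n|}\ll N^{0.7}$. Let $\omega$ be a real trigonometric polynomial of degree at most $m\ll\log N$, and suppose that $R=(\int\omega'^2\frac{d\theta}{2\pi})^{1/2}\ge N^{3/4}$. Then
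\[\Bigl|\int\Phi_z\,e^{\tr(h+\ii\omega)}\mH\Bigr|\le\min\bigl(e^{-N^{1.45}},\,e^{O(N^{1.7})}R^{-N/(8m)}\bigr).\]
\end{lemma}

\begin{proof}
Put $\psi=\omega'/R$, so that $\|\psi^{(j)}\|_\infty\ll m^{j+1/2}$ for $j\le2$. For $0<\varepsilon\le N^{-0.01}$, deform each variable in Weyl's integration formula to the curve $\theta+\ii\varepsilon\psi(\theta)$. The integrand is entire and periodic, so the integral is unchanged. On the new contour we have the following bounds.
\begin{itemize}
\item The Jacobian and $\Phi_z$ are at most $e^{O(N)}$.
\item The value of $\tr h$ changes by $O(\varepsilon mN^{1.7})$.
\item By Taylor's theorem, $\re\bigl(\ii\omega(\theta+\ii\varepsilon\psi)\bigr)\le-\frac12\varepsilon R\psi^2$.
\item Since $|\sin(a+\ii b)|^2=\sin^2a+\sinh^2b$, each factor $\sin^2\frac{\theta_i-\theta_j}2$ of the Weyl density grows in modulus by a factor $1+O(\varepsilon^2m^3)$.
\end{itemize}
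So our integral has modulus at most
\begin{equation}\label{deformed}
e^{O(N+\varepsilon mN^{1.7}+\varepsilon^2m^3N^2)}\int e^{\tr(\re h-\varepsilon R\psi^2/2)}\,\mH.
\end{equation}
By \eqref{szego}, the integral in \eqref{deformed} is at most $\exp(-\frac12\varepsilon RN+O(N^{1.4}+\varepsilon^2R^2m^2))$. Choose $\varepsilon=N^{-0.01}\min(R/N,N/R)$. Then $\varepsilon RN\ge N^{1.49}$ and every error term is $o(\varepsilon RN)$. This gives the first bound.

For the second, take $\varepsilon=1/N$ in \eqref{deformed}, and use $\tr\re h\ll N^{1.7}$ and the bound $N^N$ for the Weyl density. Reflecting roots in the circle, write $|\psi(\theta)|=c\prod_{j\le2m}|e^{\ii\theta}-\lambda_j|$ with $|\lambda_j|\le1$. Then $c\ge4^{-m}$, and H\"older's inequality gives $\int|\psi|^{-1/(4m)}d\theta\ll1$. As $e^{-t}\le t^{-1/(8m)}$ for $t>0$, we get $\int e^{-R\psi^2/(2N)}d\theta\ll(R/N)^{-1/(8m)}$. Taking the $N$th power completes the proof.
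\end{proof}

\subsection{A local limit theorem}
Let $G$ be a continuous function on $U(N)$. If the pushforward of $G\mH$ under $M\mapsto b_{\le m}(M)$ has a continuous density with respect to $\mg$, we denote that density by $\D[G]$.

\begin{proposition}\label{llt}
Let $2\le m\le\lceil10\log_qN\rceil$. Let $w,w'$ be finitely supported on $n>m$, with $\|w\|,\|w'\|\le N^{0.6}$. Then $\D[\Phi_z\chi_{w',w}(b_{>m})]$ exists. At every $x\in\mathbb C^m$ with all $|x_n|\le N^{0.6}$, it equals
\[\Lambda\bigl[\chi_{u,v}(x)\,e^{u\cdot w+v\cdot w'}\bigr]+O(q^{-2N}).\]
\end{proposition}

\begin{proof}
We use \eqref{inv}. Its integrand is the integral of Lemma \ref{low}, with $w$ and $w'$ extended to the indices $n\le m$ by $x+\ii\zeta$ and $\bar x+\ii\bar\zeta$ respectively. Note that $\rho^m\ll N^{0.1}$.

For $|\zeta|\le N^{3/4}$, the extended sequences have norm $O(N^{0.85})$, so Lemma \ref{low} applies. Its main term has modulus at most $e^{O(N^{0.7}+m|\zeta|)}$ for all $\zeta$. We may therefore integrate the main term over all of $\mathbb C^m$, at a cost $O(e^{-N^{1.4}})$. By \eqref{gauss} this gives the stated main term.

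For $|\zeta|>N^{3/4}$, the integrand times the Gaussian density is at most $e^{N^{1.2}}$ times an integral as in Lemma \ref{high}. Here $h$ comes from $x,w,w'$, while $\omega=-2\re\sum_n\bar\zeta_ne^{\ii n\theta}/\sqrt n$ and $R\ge|\zeta|$. Use the first bound of that lemma on the ball $|\zeta|\le e^{N^{0.8}}$, which has volume $e^{O(mN^{0.8})}$, and the second bound outside it. The integral converges absolutely, and this range contributes $O(e^{-N^{1.4}})$.
\end{proof}

In particular $\D[1]$ exists, by the case $\ell=0$. Clearly $|\D[G]|\le\|G\|_\infty\D[1]$. So $\D$ commutes with uniform limits, and hence with Cauchy integrals.

\section{The chimera}\label{s-ch}

Put $\A_k(u,v)=\E\,\chi_{u,v}(b_{\le k}(\xi))$. Lemma \ref{arith} below, which is independent of this section, shows that $\A_k$ converges uniformly on the support of $\Lambda$ to a function $\A=\A_\infty$.

\begin{proposition}\label{key}
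The functions $W_k(M)$ converge almost everywhere and in $L^1(\mH)$. For $z\in\mathbb T_N$ and $2\le k\le\infty$,
\[\int\Phi_zW_k\,\mH=\Lambda[\A_k]+O(q^{-2N}).\]
\end{proposition}

\begin{proof}
Take $k$ finite and $m=\min(k,\lceil10\log_qN\rceil)$. If $m=k$, the functions $B,B^*,G,G^*$ below are all taken to be $1$.

By Lemma \ref{crude} and $|b_n(M)|\le N$, we have $W_m(M)\le e^{O(N\log N)}W_2(M)$. Proposition \ref{llt}, with $\ell=0$ and two traces, bounds the density of $(b_1(M),b_2(M))$ by $N^{O(1)}$ on the support of $W_2$. Hence
\begin{equation}\label{L2}
\|W_m\|_{L^2(\mH)}\le e^{O(N\log N)}.
\end{equation}

The first $m$ traces have a joint density, so \eqref{cond} holds at $x=b(M)$ for almost every $M$. Let $G(M,X)$ be the quantity inside its expectation. By \eqref{Xn}, for $n>m$ we have $|b_n(M)-X_n|\le2N$, and $\chi_{\bar X,X}(b_{>m}(M))\le e^{O(N\log N)}$. By Proposition \ref{poly}, $G$ is at most $e^{O(N\log N)}$ and converges pointwise as $k\to\infty$. With \eqref{L2}, dominated convergence proves the first claim. It also reduces the second claim to finite $k$.

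A direct calculation gives $\chi_{w',w}(b-X)\chi_{\bar X,X}(b)=\chi_{\bar X+w',X+w}(b)$. So Proposition \ref{poly}(3) shows that $G=G^*+O(e^{-N^{1.08}})$, where
\[G^*(M,X)=B^*(\partial_w,\partial_{w'})\chi_{w',w}(b_{>m}(M))\big|_{w=X_{>m},\,w'=\bar X_{>m}}.\]
Let $\Omega=\{x\in\mathbb C^m:\max_n|x_n|\le N^{0.6}\}$. By \eqref{szego}, $b_{\le m}(M)\notin\Omega$ with Haar probability $O(e^{-N^{1.15}})$. We have $|\Phi_z|\le2^{\ell N}$. So by \eqref{L2} and Cauchy--Schwarz, we may restrict to $\Omega$ and replace $G$ by $G^*$ at a cost $O(e^{-N^{1.05}})$. The resulting integral equals
\begin{equation}\label{swap}
\E\Bigl[1_\Omega(X_{\le m})\,\D[\Phi_zG^*(\cdot,X)](X_{\le m})\Bigr].
\end{equation}
Indeed, $X_{\le m}$ has law $W_m\mg$. So the identity is immediate when $X\mapsto G^*(\cdot,X)$ is replaced by a step function, and it follows in general by uniform approximation.

By \eqref{Xn}, $\|X_{>m}\|\ll\rho^{2m}\ll N^{0.2}$. Thus Proposition \ref{llt} applies to all $(w,w')$ within distance $1$ of $(X_{>m},\bar X_{>m})$. By Proposition \ref{poly}(2), applying $B^*(\partial_w,\partial_{w'})$ preserves its error term. So \eqref{swap} equals
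\[\E\Bigl[1_\Omega(X_{\le m})\,\Lambda\bigl[\chi_{u,v}(X_{\le m})\,e^{u\cdot X_{>m}+v\cdot\bar X_{>m}}B^*(u,v)\bigr]\Bigr]+O(q^{-2N}).\]
On the support of $\Lambda$, the coefficient of $B^*$ is at most $\exp O(m+m\max_{n\le m}|X_n|)$. By Proposition \ref{poly}(1) and the tail bound of Lemma \ref{crude}, we may replace $B^*$ by $B$ and drop $1_\Omega$, at a cost $O(e^{-N^{1.05}})$. Since $X$ and $Y$ are independent, what remains is $\Lambda[\A_k]$.
\end{proof}

\section{Contour integrals and moments}\label{s-mom}

\subsection{The arithmetic factor}
Let $U,V$ be signed alphabets with boundedly many letters, of moduli at most $\alpha$ and $\alpha'$ respectively. Put $\kappa=\alpha\alpha'/q$. Let $U^{(d)}$ be obtained from $U$ by raising each letter to the power $d$. Define $h_i(U)$ and $e_i(U)$ by
\[\sum_ih_i(U)t^i=\exp\sum_nU_nt^n/n=\Bigl(\sum_ie_i(U)(-t)^i\Bigr)^{-1}.\]

We have $\A_k=\prod_{d\le k}F_{d,k}$, where $F_{d,k}=\phi_{d,k}^{E_d}e^{-U_dV_d/d}$ and $\phi_{d,k}$ is the integral \eqref{phi}. For $k=\infty$,
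\begin{equation}\label{local}
\phi_{d,\infty}=\sum_{i\ge0}h_i(U^{(d)})h_i(V^{(d)})q^{-id}.
\end{equation}
For finite $k$ the same formula holds with $U_n,V_n$ replaced by $0$ for $n>k$. This changes only the terms with $id>k$. In both cases the $i$th term is $O((i+1)^{O(1)}\kappa^{id})$.

\begin{lemma}\label{arith}
For $\alpha\alpha'\le q^{0.49}$, the $\A_k$ are uniformly bounded and converge uniformly to a function $\A$ that is holomorphic in the letters. For $\alpha\alpha'\le q^{0.01}$,
\[\A_k=(1-\theta_k)\A+O(q^{-0.6k}),\qquad\theta_k=\sum_{d>k/2}\frac{U_d^2V_{2d}+U_{2d}V_d^2-U_{2d}V_{2d}}{4dq^d}.\]
\end{lemma}

\begin{proof}
From $\phi_{d,k}=1+U_dV_dq^{-d}+O(\kappa^{2d})$ we get $F_{d,k}=1+O(q^{d/2}\kappa^d+q^d\kappa^{2d})$. This proves the first claim.

Now let $\kappa\le q^{-0.99}$. For $d\le k/2$, only terms with $i\ge3$ and $id>k$ are changed, so $F_{d,\infty}-F_{d,k}\ll q^{-0.64k}$. For $k/2<d\le k$, the identity $h_2(U)=(U_1^2+U_2)/2$ gives
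\[\frac{F_{d,\infty}}{F_{d,k}}=1+\frac{U_d^2V_{2d}+U_{2d}V_d^2+U_{2d}V_{2d}}{4dq^d}+O(q^{-1.4d}).\]
For $d>k$, the expansion of $dE_d$ gives $F_{d,\infty}=1-1_{2\mid d}\,q^{-d/2}U_dV_d/d+O(q^{-0.6d})$. Multiplying these estimates proves the second claim.
\end{proof}

To continue $\A$ further we factor out zeta functions of $\mathbb F_q[T]$. Let $\eta>0$ be sufficiently small in terms of $r$ and $\ry$.

\begin{lemma}\label{cont}
Let $U=U^+-\{\sigma_i\}_{i\le a}$ and $V=V^0+\{\sigma_i^{-1}\}_{i\le a}$, each with at most $\ell+2P$ letters. Suppose that the letters of $U^+$ have positive sign, that the letters of $U^+$ and $V^0$ have modulus at most $q^\eta$, and that $|\sigma_1|=\dots=|\sigma_a|\le q^{-1/4}$.
\begin{enumerate}
\item $\A$ continues holomorphically and boundedly to $|\sigma_i|\ge q^{-0.6}$.
\item If $a=1$ and $\sigma=\sigma_1$, then for $|\sigma|\ge q^{-1-\eta}$,
\[\A=\mathcal H\prod_{y\in V^0}\ \prod_{K\subseteq U^+,\,|K|\ge2}\Bigl(1-y\,(q\sigma)^{1-|K|}\prod_{x\in K}x\Bigr)^{\operatorname{sign}(y)(-1)^{|K|}},\]
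with $\mathcal H$ holomorphic and bounded. Moreover $\mathcal H\neq0$ when $\sigma=1/q$ and all letters of $U^+$ and $V^0$ equal $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_{d\mid n}dE_d=q^n$, we have $\A=\prod_d\psi_d^{E_d}$, where
\[\psi_d=\phi_{d,\infty}\exp\Bigl(-\sum_{j\ge1}U_{jd}V_{jd}q^{-jd}/j\Bigr).\]

(1) Expanding gives $\psi_d=1-e_2(U^{(d)})e_2(V^{(d)})q^{-2d}+O(\kappa^{3d})$, and here $\kappa\le q^{-0.4+\eta}$. So the product $\prod_d\psi_d^{E_d}\exp(e_2(U^{(d)})e_2(V^{(d)})q^{-d}/d)$ converges absolutely and uniformly. Write $e_2(U)e_2(V)=\sum\pm\mu$ as a signed sum of monomials in the letters. Then $\A$ is that product times $\prod(1-\mu/q)^{\pm1}$. A monomial with a minus sign involves a negative letter, either some $\sigma_i$ or a letter of $V^0$. In both cases $|\mu|\le q^{3\eta}|\sigma_1|^{-1}\le q^{0.7}$, so there is no pole.

(2) Put
\[\Gamma(t)=\sum_ih_i(U^{(d)})t^i,\qquad Q_j(t)=t^{-j}\Bigl(1-\Gamma(t)^{-1}\sum_{i<j}h_i(U^{(d)})t^i\Bigr).\]
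As $1/\Gamma(t)=\prod_{x\in U^+}(1-x^dt)/(1-\sigma^dt)$, the function $Q_j$ is holomorphic on $|t|\le q^{\eta d}$. The maximum principle bounds it there by $O((j+1)^{O(1)}q^{(j+O(1))\eta d})$.

Substitute $h_i(V^{(d)})=\sum_{j\le i}\sigma^{-(i-j)d}h_j(V^{0(d)})$ into \eqref{local}. With $t=(q\sigma)^{-d}$ this gives
\begin{equation}\label{psi}
\psi_d=\exp\Bigl(-\sum_{j\ge1}U_{jd}V^0_{jd}q^{-jd}/j\Bigr)\sum_{j\ge0}h_j(V^{0(d)})q^{-jd}Q_j(t),
\end{equation}
which is holomorphic for $|\sigma|\ge q^{-1-\eta}$. We have $Q_0=1$ and $Q_1(t)-U_d=c_d+O(|\sigma|^dq^{O(\eta d)})$, where
\[c_d=\sum_{i\ge2}(-1)^{i-1}e_i(U^{+(d)})(q\sigma)^{-(i-1)d}\ll q^{O(\eta d)}.\]
Hence $\psi_d=1+q^{-d}V^0_dc_d+O(q^{-1.2d})$. So $\mathcal H=\prod_d\psi_d^{E_d}e^{-V_d^0c_d/d}$ converges absolutely and uniformly. The factor $\exp\sum_dV_d^0c_d/d$ is the finite product in the statement.

At the special point we have $t=1$ and $1/\Gamma(t)=0$, provided $U^+$ is nonempty. Then every $Q_j(t)$ equals $1$, and the last sum in \eqref{psi} is a power of $1-q^{-d}$. (If $U^+$ is empty, then $\psi_d$ is checked directly to be a power of $1-q^{-d}$ times a positive number; we will not need this case.) So no $\psi_d$ vanishes, and $\mathcal H\neq0$.
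\end{proof}

\subsection{Moving the contours}
Let $\B=\A_k$ with $k\le\infty$, and move all contours in \eqref{Lambda} to radius $q^{-\eta}$. Each $\sigma$-variable either remains an integration variable or picks up the residue at some $z_i$ with $i\le r$. Each $\tau$-variable either remains or picks up the residue at some $1/z_j$ with $j>r$. The determinant forces different variables to use different poles.

Let $I$ and $J$ be the sets of indices so used, and put $S=I\cup(S_0\setminus J)$. Let $\Lambda_{a,a'}[\B]$ collect the terms in which $a$ of the $\sigma_i$ and $a'$ of the $\tau_j$ remain. It is a sum, over sets $S$ of size $\ry-a+a'$, of integrals
\begin{equation}\label{term}
\Bigl(\frac{z_S}{z_{S_0}}\Bigr)^N\oint\prod_{i\le a}\sigma_i^N\prod_{j\le a'}\tau_j^N\ \mathcal R_S(z,\sigma,\tau)\,\B(U,V)\,d\sigma\,d\tau,
\end{equation}
where now
\[U=\{z_j\}_{j\notin S}+\{\tau_j^{-1}\}_{j\le a'}-\{\sigma_i\}_{i\le a},\qquad V=\{z_j^{-1}\}_{j\in S}+\{\sigma_i^{-1}\}_{i\le a}-\{\tau_j\}_{j\le a'}.\]
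For $a,a'\le1$, every set $S$ of that size occurs.

By Cauchy's determinant formula, $\mathcal R_S$ is a nonzero constant times a Laurent monomial, times integer powers of $z_i-z_j$, $\sigma_i-z_j$, $\tau_i-z_j^{-1}$ and $1-\sigma_i\tau_j$, times nonnegative powers of $\sigma_i-\sigma_j$ and $\tau_i-\tau_j$. It does not depend on $N$. For $z\in\mathbb T_N$ it is at most $N^{O(1)}$ on circles with radii between $q^{-2}$ and $q^{-\eta}$.

\begin{lemma}\label{residue}
We have $\Lambda_{0,0}[\B]=\MT[\B]$, where
\[\MT[\B]=\sum_{|S|=\ry}\Bigl(\frac{z_S}{z_{S_0}}\Bigr)^NZ_S\,\B\bigl(\{z_j\}_{j\notin S},\{z_j^{-1}\}_{j\in S}\bigr).\]
This is holomorphic near the torus $|z_j|=1$, and $\MT[\A]=\MT_N$.
\end{lemma}

\begin{proof}
Write $(I|J)$ for the product of $1-z_i/z_j$ over $i\in I$ and $j\in J$ with $i\ne j$. The residues of $\sigma^Nf(\sigma)$ at $z_i$ and of $\tau^N/f(1/\tau)$ at $1/z_j$ are
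\[z_i^{N+1}\frac{(i|S_0)}{(S_0^c|i)}\qquad\text{and}\qquad z_j^{-N-1}\frac{(S_0^c|j)}{(j|S_0)}.\]
For $|I|=|J|=p$, the squared Cauchy determinant is $(z_I/z_J)^{p-1}(I|I)(J|J)/(I|J)^2$. There are $p!^2$ ways to assign the variables to the poles.

Put $I'=S_0^c\setminus I$ and $J'=S_0\setminus J$. Multiply the residues, the squared determinant and $(-1)^pZ_{S_0}$, and use $(J|I)=(-1)^p(z_J/z_I)^p(I|J)$. The result is
\[\frac{(z_I/z_J)^N}{(I'|I)(I'|J')(J|I)(J|J')}=\Bigl(\frac{z_S}{z_{S_0}}\Bigr)^NZ_S.\]

The function $z_{S_0}^N\MT[\B]$ is symmetric in the $z_j$, and it becomes holomorphic when multiplied by the Vandermonde determinant. So it is holomorphic. Finally, suppose that $|z_i|<|z_j|$ for $i\notin S$ and $j\in S$. Then $Z_S=\exp\sum_nU_nV_n/n$, so $Z_S\A=\prod_d\phi_{d,\infty}^{E_d}$. By \eqref{local} this is the Euler product of the inner sum in \eqref{MT}.
\end{proof}

\begin{lemma}\label{secondary}
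For $z\in\mathbb T_N$ we have
\begin{enumerate}
\item $\Lambda_{a,a'}[\A_k]\ll q^{-0.4N}$ if $a+a'\ge1$, uniformly in $k$;
\item $\Lambda_{a,a'}[\A]\ll q^{-(1+\eta/4)N}$ if $a+a'\ge2$;
\item $\Lambda_{a,a'}[\A]\ll N^{O(1)}q^{-N}$ if $a+a'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\A_k$ is symmetric in $U$ and $V$, we may assume $a\ge a'$. We keep $|\tau_j|=q^{-\eta}$ in \eqref{term} and shrink the $\sigma$-contours together. For (1), shrink them to radius $q^{-0.45}$ and use Lemma \ref{arith}. For (2) with $a\ge2$, shrink them to radius $q^{-0.6}$ and use Lemma \ref{cont}(1).

If $a=a'=1$, shrink to $|\sigma|=q^{-1+2\eta/3}$. The factors in Lemma \ref{cont}(2) with negative exponent have either $y=z_j^{-1}$ and $|K|\ge3$, or $y=\tau$ and $|K|\ge2$. In both cases the term subtracted from $1$ has modulus at most $q^{-\eta/3}e^{O(1/N)}$. So no pole is crossed, and the integral is $\ll N^{O(1)}q^{-(1+\eta/3)N}$.

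For (3), shrink to $|\sigma|=q^{-1}e^{(\ell^2+1)/N}$. The terms subtracted from $1$ in Lemma \ref{cont}(2) then have modulus at most $e^{-1/N}$. So no pole is crossed and $\A\ll N^{O(1)}$.
\end{proof}

\subsection{Proofs of the theorems}\label{ss-final}
We first explain how to pass from $\mathbb T_N$ to the unit torus. Given $|z_j|=1$, let $z(\lambda)$ have coordinates $z_j\lambda^j$ for $j\le r$ and $z_j\lambda^{-j}$ for $j>r$. Fix $c>1$ close to $1$. Suppose that $F(z(\lambda))$ is holomorphic for $e^{-1/N}\le|\lambda|\le c$ and is at most $e^{O(N)}$ on $|\lambda|=c$. In Hadamard's three circles theorem at $|\lambda|=1$, the outer circle has weight $O(1/N)$. So for $\varepsilon\ge q^{-2N}$,
\begin{equation}\label{transfer}
F\ll\varepsilon\text{ on }\mathbb T_N\quad\Longrightarrow\quad F(z)\ll\varepsilon.
\end{equation}
On the outer circle the $z_j(\lambda)$ have well separated moduli. The bound $e^{O(N)}$ there will be immediate in each application.

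We also need to bound $\MT[\B]$ on the unit torus. Apply the maximum principle along $\lambda\mapsto(z_j\lambda^j)_j$, on the annulus $e^{-1/N}\le|\lambda|\le e^{1/N}$. On its boundary $Z_S\ll N^{r\ry}$, so
\begin{equation}\label{max}
\MT[\B]\ll N^{r\ry}\sup|\B|,
\end{equation}
where the supremum is over the alphabets arising on that boundary. When all $z_j=1$, we may use the disc $|\log\lambda|\le1/N$ instead.

\begin{proof}[Proof of Proposition \ref{limit} and Theorem \ref{main}]
The case $\ell=0$ of Proposition \ref{key} and Lemma \ref{secondary}(1) gives
\begin{equation}\label{mass}
\int W_k\,\mH=1+O(q^{-0.4N})\qquad(2\le k\le\infty).
\end{equation}
Together with Proposition \ref{key}, this proves Proposition \ref{limit}.

On the support of $\Lambda$, Lemma \ref{arith} gives $\A_k-\A\ll e^{O(k/N)}q^{-k/2}\ll q^{-k/2}+q^{-N}$. So Proposition \ref{key} and Lemmas \ref{residue} and \ref{secondary} show that, on $\mathbb T_N$,
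\[\int\Phi_zW_k\,\mH=\MT_N+O\bigl(N^C(q^{-k/2}+q^{-N})\bigr).\]
By \eqref{transfer} the same holds on the unit torus. Now divide by the case $\ell=0$ of this estimate, using \eqref{mass} and the bound $\MT_N\ll N^{r\ry}$ from \eqref{max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp-k}]
By Proposition \ref{key}, Lemma \ref{residue}, Lemma \ref{secondary}(1), \eqref{transfer} and \eqref{mass},
\[\M_{N,k}=\MT[\A_k]+O(N^{r\ry}q^{-0.4N}).\]
For $k\le N/2$ and letters of modulus $e^{O(1/N)}$, Lemma \ref{arith} gives $\A_k-\A\ll k^{-1}q^{-k/2}$. The first claim now follows from \eqref{max}.

For the second, we use \eqref{max} on the disc, where every letter is $1+O(1/N)$. Put
\[\theta_k^*=\frac{r\ry(r+\ry-1)}4\sum_{d>k/2}\frac1{dq^d}.\]
As $k\to\infty$ with $k=o(N)$, Lemma \ref{arith} gives $\A_k=(1-\theta^*_k)\A+o(\theta_k^*)$ on the disc. So $\M_{N,k}=(1-\theta_k^*)\MT_N+o(N^{r\ry}\theta_k^*)$.

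On the disc we also have $\A=A_0+O(1/N)$, where $A_0$, the value when all letters equal $1$, is a convergent product of positive factors. So $\MT_N=A_0\MT[1]+O(N^{r\ry-1})$. Finally, $z_{S_0}^N\MT[1]$ is the Schur polynomial of the partition $(N^{\ry})$. At $z_j=1$, Weyl's dimension formula gives $\MT[1]=\prod_{i\le r,\,j\le\ry}\frac{N+i+j-1}{i+j-1}\asymp N^{r\ry}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp-N}]
For $\ell=0$ only terms with $a=a'$ occur. So $\int W_\infty\mH=1+O(q^{-(1+\eta/4)N})$, by Lemma \ref{secondary}(2). For general $\ell$, the same lemma gives
\begin{equation}\label{second}
\int\Phi_zW_\infty\,\mH-\MT_N=\Lambda_{1,0}[\A]+\Lambda_{0,1}[\A]+O(q^{-(1+\eta/4)N})
\end{equation}
on $\mathbb T_N$. After multiplication by a fixed power of the Vandermonde determinant, each term is holomorphic near the unit torus. So by \eqref{transfer}, \eqref{second} also holds at any fixed point of the unit torus with distinct coordinates, with a constant depending on the point.

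Choose $z_j=e^{\ii\vartheta_j}$, with the $\vartheta_j$ small and $\vartheta_1,\dots,\vartheta_\ell,\pi$ linearly independent over $\mathbb Q$. Move the contours in $\Lambda_{1,0}$ and $\Lambda_{0,1}$ to radius $q^{-1-\eta}$. By Lemma \ref{cont}(2), the poles crossed satisfy
\begin{align*}
(q\sigma)^{|K|-1}&=z_K/z_j,&&|S|=\ry-1,\quad j\in S,\quad K\subseteq S^c,\\
\text{or}\quad(q\tau)^{|K|-1}&=z_j/z_K,&&|S|=\ry+1,\quad j\notin S,\quad K\subseteq S,
\end{align*}
with $|K|\ge3$ odd. By linear independence, no two factors in Lemma \ref{cont}(2) vanish at the same point, so these poles are at most simple. Therefore
\[q^N(\M_{N,\infty}-\MT_N)=\sum c_\omega\omega^N+o(1),\]
with one term for each pole. The $c_\omega$ do not depend on $N$, and $\omega$ is $q\sigma z_S/z_{S_0}$ or $q\tau z_S/z_{S_0}$, so $|\omega|=1$.

Modulo $\mathbb Q\pi$, the argument of $\omega z_{S_0}$ is a unique rational combination of the $\vartheta_i$. For a pole of the first kind, the coefficients are $1/(|K|-1)$ on $K$, $1-1/(|K|-1)$ at $j$, $1$ on $S\setminus\{j\}$, and $0$ elsewhere. For a pole of the second kind, at most one coefficient equals $\frac14$. So a pole of the first kind with $|K|=5$ is determined by its $\omega$.

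Such poles exist, because $|S^c|=r+1\ge5$ and $|S|=\ry-1\ge1$. Take one with $\sigma$ near $1/q$. There $\mathcal R_S\neq0$, and $\mathcal H\ne0$ by Lemma \ref{cont}(2) and continuity. The other factors of the finite product are finite and nonzero. So $c_\omega\neq0$. The averages of $\bar\omega^Nq^N(\M_{N,\infty}-\MT_N)$ over $N$ then converge to $c_\omega$, which proves the theorem.
\end{proof}

\end{document}
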